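\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the linear bound for\\ K\"uhn--Osthus connectivity partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of K\"uhn and Osthus, Zhou, Yan and Gao showed that the vertices of any $641\ell$-connected graph can be split into sets $S$ and $T$, both inducing $\ell$-connected subgraphs, so that each vertex of $S$ has at least $\ell$ neighbours in $T$. Their proof combines a partition lemma of K\"uhn and Osthus with an analysis of the Moser--Tardos algorithm. We give a short proof that uses neither. The only graph-theoretic result it quotes is Mader's theorem on highly connected subgraphs. The proof applies to every $(2\ell-1)$-connected graph of minimum degree at least $100\ell$.
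\end{abstract}

\noindent\textbf{Keywords:} graph partition, vertex-connectivity, minimum degree

\noindent\textbf{AMS subject classifications.} 05C40, 05C70, 05D40

\section{Introduction}

Many degree conditions can be passed from a graph to both sides of a suitable vertex partition. Lov\'asz \cite{Lovasz} showed this for upper bounds on the degrees, and Thomassen \cite{Thomassen} for lower bounds. The sharp form of the second result is due to Stiebitz \cite{Stiebitz}: minimum degree $s+t+1$ guarantees two parts of minimum degree at least $s$ and $t$. K\"uhn and Osthus \cite{KO} added the requirement that each vertex of the first part have many neighbours in the second. They obtained a quadratic bound, which Ma and Wu later made linear.

\begin{theorem}[\cite{MaWu}]\label{thm:MW}
There is a constant $C$ with the following property. If $\ell\ge1$ is an integer and $\delta(G)\ge C\ell$, then $V(G)$ splits into sets $S$ and $T$, both inducing subgraphs of minimum degree at least $\ell$, so that each vertex of $S$ has at least $\ell$ neighbours in $T$.
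\end{theorem}

The history for connectivity is similar. Thomassen \cite{Thomassen} and Hajnal \cite{Hajnal} proved that sufficiently high connectivity forces a partition into two $\ell$-connected parts. K\"uhn and Osthus \cite{KO} showed that connectivity $2^{16}\ell^2$ also secures the condition on neighbours across the partition, and asked whether a linear bound suffices. Zhou, Yan and Gao recently proved that it does.

\begin{theorem}[\cite{ZYG}]\label{thm:ZYG}
If $\ell\ge1$ is an integer and $G$ is $641\ell$-connected, then $V(G)$ splits into sets $S$ and $T$, both inducing $\ell$-connected subgraphs, so that each vertex of $S$ has at least $\ell$ neighbours in $T$.
\end{theorem}

The proof in \cite{ZYG} starts from a lemma of \cite{KO}, which supplies a highly connected part whose complement has large average degree but bounded degeneracy. Vertices are then moved across by the Moser--Tardos algorithm \cite{MT}. To show that enough edges stay behind, one has to control the distribution of the algorithm's output.

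We give a direct proof of the following statement. It contains Theorem~\ref{thm:ZYG}, with $100$ in place of $641$, because a $k$-connected graph has minimum degree at least $k$.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$ be an integer and let $G$ be a $(2\ell-1)$-connected graph with $\delta(G)\ge100\ell$. Then $V(G)$ splits into sets $S$ and $T$, both inducing $\ell$-connected subgraphs, so that each vertex of $S$ has at least $\ell$ neighbours in $T$.
\end{theorem}

The main simplification is to choose $S$ without regard to the connectivity of its complement. We show that the degree requirements can be met inside any prescribed vertex set that contains a dense subgraph. When that set is chosen minimally, the complement of $S$ is automatically $\ell$-connected. No initial partition is needed, and the only randomness is one coin toss per vertex.

Several ingredients are borrowed. From \cite{ZYG} we take the use of earlier neighbours in a degeneracy ordering, and the final appeal to Mader's theorem. Choosing a random half and repairing it once follows Case~I of the proof of Ma and Wu \cite{MaWu}; their use of Ore's theorem and their harder Case~II are not needed here. The choice of a smallest dense set, and the union of two separators in Lemma~\ref{lem:side}, are classical devices in the spirit of \cite{Hajnal,Thomassen}.

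Section~2 fixes notation and records two tools, Section~3 proves Theorem~\ref{thm:main}, and Section~4 discusses its hypotheses.

\section{Preliminaries}

We consider finite simple graphs, and $\ell$ always denotes a positive integer. We write $\delta(G)$ for the \textbf{minimum degree} of $G$ and $d(G)$ for its \textbf{average degree}. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, its number of edges is $e(X)$, and $d_X(v)$ is the number of neighbours of $v$ in $X$. A graph $G$ is \textbf{$k$-connected} if $|V(G)|>k$ and $G-X$ is connected whenever $|X|<k$.

The following textbook result is due to Mader; see also \cite[Theorem~1.4.3]{Diestel}.

\begin{theorem}[\cite{Mader}]\label{thm:Mader}
If $d(G)\ge4\ell$, then $G$ has an $\ell$-connected subgraph.
\end{theorem}

The next lemma says that an $\ell$-connected subgraph can absorb one side of a small separation of the rest of the graph.

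\begin{lemma}\label{lem:side}
Let $G$ be $(2\ell-1)$-connected, and let $V(G)$ be the disjoint union of $S$, $A$, $X$ and $B$. Suppose that $G[S]$ is $\ell$-connected, $|X|<\ell$, and no edge joins $A$ to $B$. Then $G[S\cup B]$ is $\ell$-connected.
\end{lemma}

\begin{proof}
We have $|S\cup B|\ge|S|>\ell$. Let $Y\subseteq S\cup B$ with $|Y|<\ell$. The nonempty set $S\setminus Y$ lies in one component of $G[S\cup B]-Y$. Any other component would lie in $B$, and so have no neighbour in $A$. Then $X\cup Y$ would separate it from $S\setminus Y$ in $G$, which is impossible since $|X\cup Y|\le2\ell-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call a nonempty set $W\subseteq V(G)$ \textbf{dense} if $d(G[W])\ge20\ell$. The plan is as follows. In any set $U$ containing a dense set, we find an $\ell$-connected subgraph $G[S]$ such that every vertex of $U$ has many neighbours outside $S$. We apply this to a smallest such $U$ whose complement is $\ell$-connected or empty. If $G-S$ had a small separation, one side would be dense and $S$ would absorb the other, and this would give a smaller choice of $U$.

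\begin{lemma}\label{lem:local}
Let $\delta(G)\ge100\ell$, and suppose that $U\subseteq V(G)$ contains a dense set. Then there is a set $S\subseteq U$ such that $G[S]$ is $\ell$-connected and every vertex of $U$ has at least $21\ell$ neighbours in $V(G)\setminus S$.
\end{lemma}

\begin{proof}
Choose a dense set $W\subseteq U$ with $|W|$ minimum and, subject to this, with $e(W)$ maximum. We shall find $S$ inside $W$.

Every nonempty proper subset of $W$ induces a graph with a vertex of degree less than $20\ell$. Applying this to $W$ minus any one vertex gives some $w\in W$ with $d_W(w)\le20\ell$. By removing first $w$, and then repeatedly a vertex of minimum degree, we order $W$ so that each vertex has at most $20\ell$ later neighbours in $W$.

Each $v\in U\setminus W$ satisfies $d_W(v)\le20\ell+1$, since otherwise replacing $w$ by $v$ would increase $e(W)$. So $v$ has at least $80\ell-1\ge21\ell$ neighbours outside $W$, and it remains to deal with the vertices of $W$.

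For $v\in W$, let $P_v$ consist of all neighbours of $v$ in $G$ except its later neighbours in $W$. Then $|P_v|\ge80\ell$. A vertex $u\in W$ lies in $P_v$ only if $v$ is a later neighbour of $u$, so $u$ lies in at most $20\ell$ of these sets.

Colour the vertices of $G$ red or blue by independent fair coin tosses. For $v\in W$, let $Z_v$ be the number of red vertices in $P_v$, and call $v$ \textbf{bad} if $Z_v<21\ell$. By Markov's inequality and $(3/4)^5<1/4$,
\[
\Prob(v\text{ is bad})\le 2^{21\ell}\,\Ex\, 2^{-Z_v}
\le 2^{21\ell}(3/4)^{80\ell}<2^{-11\ell}.
\]
Let $W'$ be the set of blue vertices of $W$ that lie in no $P_v$ with $v$ bad. Whatever the colouring, each $v\in W$ has at least $21\ell$ neighbours outside $W'$: all of $P_v$ if $v$ is bad, and the red vertices of $P_v$ otherwise.

An edge of $G[W]$ has two blue ends with probability $1/4$, and it meets at most $40\ell$ of the sets $P_v$. It therefore lies in $G[W']$ with probability at least
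\[
\frac14-40\ell\cdot2^{-11\ell}\ge\frac14-\frac{40}{2048}>\frac15 .
\]
Hence some colouring gives $e(W')\ge e(W)/5\ge2\ell|W|$. For this colouring, $W'$ is nonempty and $d(G[W'])\ge4\ell$. By Theorem~\ref{thm:Mader}, some $S\subseteq W'$ induces an $\ell$-connected graph, and this $S$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $U\subseteq V(G)$ \textbf{admissible} if $U$ contains a dense set and $G-U$ is $\ell$-connected or has no vertices. The set $V(G)$ is admissible. Take an admissible set $U$ of minimum size, let $S\subseteq U$ be given by Lemma~\ref{lem:local}, and put $T=V(G)\setminus S$. Then $G[S]$ is $\ell$-connected and
\begin{equation}\label{eq:deg}
d_T(v)\ge21\ell\qquad\text{for all }v\in U.
\end{equation}
In particular $|T|>\ell$, and we only have to show that $G[T]$ is $\ell$-connected.

Suppose it is not. Then $T$ is the disjoint union of sets $A$, $X$ and $B$, where $|X|<\ell$, both $A$ and $B$ are nonempty, and no edge joins $A$ to $B$. The graph $G-U$ is a subgraph of $G[T]$ that is $\ell$-connected or has no vertices, so it cannot meet both $A$ and $B$. By symmetry, assume that $A\subseteq U$.

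By \eqref{eq:deg}, $\delta(G[A])\ge21\ell-|X|>20\ell$, so $A$ is dense. By Lemma~\ref{lem:side}, the graph $G-(A\cup X)=G[S\cup B]$ is $\ell$-connected. Thus $A\cup X$ is admissible. But $A$ and $S$ are disjoint subsets of $U$, and $|X|<\ell<|S|$, so
\[
|A\cup X|<|A|+|S|\le|U|.
\]
This contradicts the choice of $U$.
\end{proof}

\section{Remarks}

Lemma~\ref{lem:local} assumes nothing about the connectivity of $G$. Its case $U=V(G)$ therefore proves Theorem~\ref{thm:MW} with $C=100$ for all $\ell$. For comparison, Ma and Wu \cite{MaWu} obtain the constant $50$ for sufficiently large $\ell$.

We chose $100$ to keep the arithmetic short. Some linear bound on the minimum degree is necessary, as the example $K_{2\ell+1}$ from \cite{ZYG} shows.

The connectivity of $G$ enters only through Lemma~\ref{lem:side}. In the other direction, any graph with a partition as in Theorem~\ref{thm:main} is $\ell$-connected, since it arises from $G[T]$ by adding vertices with at least $\ell$ neighbours in $T$. This leaves a factor of two that our argument does not close.

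\begin{problem}
Is there a constant $C$ such that the conclusion of Theorem~\ref{thm:main} holds for all $\ell$-connected graphs of minimum degree at least $C\ell$?
\end{problem}

\begin{thebibliography}{10}

\bibitem{Diestel}
R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Hajnal}
P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, \emph{Combinatorica} 3 (1983), 95--99.

\bibitem{KO}
D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, \emph{J. Combin. Theory Ser. B} 88 (2003), 29--43.

\bibitem{Lovasz}
L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{MaWu}
J. Ma and H. Wu, Partitioning graphs with linear minimum degree, arXiv:2306.08217.

\bibitem{Mader}
W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

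\bibitem{MT}
R. A. Moser and G. Tardos, A constructive proof of the general Lov\'asz local lemma, \emph{J. ACM} 57 (2010), Article 11.

\bibitem{Stiebitz}
M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.

\bibitem{Thomassen}
C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.

\bibitem{ZYG}
J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.

\end{thebibliography}

\end{document}
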